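# A short proof that maximum list $r$-colorable induced subgraphs of $kP_3$-free graphs can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galby, Lima, Munaro and Nikabadi proved that Max-Weight List $r$-Colorable Induced Subgraph is polynomial-time solvable on $kP_3$-free graphs for all fixed $r$ and $k$. The main step is to cover all independent sets by polynomially many $P_3$-free sets. We prove this step by one extremal choice and one count, with no vertex ordering and no case analysis. The same argument works with any star in place of $P_3$.

## 1. Introduction

Graphs are finite and simple. A graph is *$H$-free* if it has no induced copy of $H$. The graph $kH$ is the disjoint union of $k$ copies of $H$, and $P_3$ is the three-vertex path. We write $N[A]$ for the set $A$ together with all its neighbors. A *cluster set* of $G$ is a set $S\subseteq V(G)$ such that $G[S]$ is $P_3$-free. Equivalently, every component of $G[S]$ is a clique.

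**Theorem 1** (Galby, Lima, Munaro, Nikabadi [5]). *Fix $r,k\ge1$. Let $G$ be an $n$-vertex $kP_3$-free graph with weights $w\colon V(G)\to\mathbb Q_{\ge0}$ and lists $L(v)\subseteq\{1,\dots,r\}$. In time $n^{O(rk)}$ one can find a maximum-weight set $F\subseteq V(G)$ such that $G[F]$ has a proper coloring giving each vertex $v$ a color from $L(v)$.*

As usual, the time bound omits a factor polynomial in the encoding length of the weights.

### Previous work

For the special case of List $r$-Coloring, Hajebi, Li and Spirkl [7] gave a technical reduction to instances in which the vertices allowing any given color form a cluster set. Chudnovsky, Hajebi and Spirkl [3] solved those instances by bipartite matching.

The simplest proof of Theorem 1 that I know of is the one in [5]. It has two steps.

1. Construct a polynomial-size *amiable family*: a family of cluster sets such that every independent set lies in one of them.
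2. Choose one member for each color, and solve a weighted version of the matching problem of [3].

Step 1 carries the difficulty and is the only place where $kP_3$-freeness is used. Lozin and Mosca [9] proved it for $k=2$, Lozin [8] observed that it holds for all $k$, and a full proof is given in [5, Lemma 8]. That proof follows Farber's vertex-by-vertex method for $2P_2$-free graphs [4]. Brandstädt and Mosca [2] used the same method with the claw in place of $P_3$.

More recently, branching arguments have given analogous families in $kH$-free graphs for every $H$ without isolated vertices [6, 10]. Their size bound is $n^{O(\log n)}$, so they do not yield Theorem 1.

### What is new

The contribution is a simpler proof of Step 1. I keep the two-step plan and the matching step. I also keep the idea of recursing on the non-neighbors of a $P_3$ that prevents a vertex from being added. Two observations replace the rest.

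* **Maximality replaces the vertex-by-vertex process.** It suffices to make every member of the family a maximal cluster set, in any way at all. One then considers the member containing the most vertices of the given independent set.
* **A count replaces the case analysis.** The closed neighborhood of *any* obstructing $P_3$ contains at most three of the relevant independent vertices. We guess these vertices, so the shape of the obstruction does not matter.

| | Proof of [5, Lemma 8] | Section 2 below |
|---|---|---|
| Setup | a vertex ordering, prefix graphs, and a family modified in $n$ rounds | one recursive definition |
| Rules producing sets | three | one |
| Members are cluster sets | two nested inductions | immediate from the definition |
| Independent sets are covered | two nested inductions | one induction and an extremal choice |
| Obstructing $P_3$ | chosen by cases, according to how a vertex attaches to the cliques | arbitrary |

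Section 2 is the complete proof of Theorem 1. It uses one outside result, also used in [5]: a maximum-weight matching in an $m$-vertex bipartite graph can be found in $O(m^3)$ steps [11, Chapter 17]. Section 3 contains by-products that the proof does not need.

## 2. The proof

Define a family $\mathcal F(G)$ recursively. If $G$ is $P_3$-free (possibly empty), let $\mathcal F(G)=\{V(G)\}$. Otherwise:

> For every set $P$ inducing a $P_3$, every independent set $X$ with $|X|\le3$, and every $C\in\mathcal F(G-N[P\cup X])$, extend $X\cup C$ to one arbitrary inclusion-maximal cluster set of $G$. Let $\mathcal F(G)$ consist of the resulting sets.

The extension exists because $X\cup C$ is a cluster set: it is the cluster set $C$ plus isolated vertices. Thus $\mathcal F(G)$ is a nonempty family of maximal cluster sets of $G$.

**Lemma 2.** *Every independent set $I$ of a graph $G$ lies in a member of $\mathcal F(G)$.*

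*Proof.* We use induction on $|V(G)|$, and may assume that $G$ is not $P_3$-free. Choose $S\in\mathcal F(G)$ with $|S\cap I|$ maximum, and suppose that there is a vertex $v\in I\setminus S$. Since $S$ is a maximal cluster set, some set $P=\{v,a,b\}$ with $a,b\in S$ induces a $P_3$. Put
$$J=(S\cap I)\cup\{v\},\qquad X=J\cap N[P].$$

As $v$ has no neighbor in $J$, the independent set $X$ is covered by the three cliques $\{v\}$, $N[a]\cap S$ and $N[b]\cap S$. Hence $|X|\le3$.

The set $J\setminus X$ avoids $N[P]$ by definition, and it avoids $N[X]$ because $J$ is independent. By induction it lies in some $C\in\mathcal F(G-N[P\cup X])$. The member of $\mathcal F(G)$ extending $X\cup C$ then contains $J$, contrary to the choice of $S$. ∎

**Size and running time.** Let $G$ be $kP_3$-free with $n\ge1$ vertices. The paths $P$ chosen along a branch of the recursion are disjoint and have no edges between them, so the recursion has depth at most $k-1$. Each call has at most $n^6$ choices of $(P,X)$, so there are at most $n^{6(k-1)}$ leaves.

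Each leaf produces one set, which is extended at most $k-1$ times on its way to the root. An extension takes one greedy pass through the vertices, because subsets of cluster sets are cluster sets. Hence $|\mathcal F(G)|\le n^{6(k-1)}$, and $\mathcal F(G)$ can be computed in time $n^{O(k)}$.

*Proof of Theorem 1* (the matching step of [3, 5]). For each tuple $(S_1,\dots,S_r)\in\mathcal F(G)^r$, form a bipartite graph as follows. One side is $V(G)$. The other side consists of the pairs $(i,Q)$, where $Q$ is a component of $G[S_i]$. Join $v$ to $(i,Q)$ by an edge of weight $w(v)$ if $v\in Q$ and $i\in L(v)$. Find a heaviest matching over all these graphs, and output the vertices of $G$ that it covers. There are $n^{O(rk)}$ graphs, each with at most $(r+1)n$ vertices, so this takes time $n^{O(rk)}$.

The output is feasible. Give $v$ color $i$ if it is matched to a pair $(i,Q)$; then $i\in L(v)$. Two vertices of color $i$ lie in different components of $G[S_i]$, so they are nonadjacent.

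The output is optimal. Let $I_1,\dots,I_r$ be the color classes of an optimal solution. By Lemma 2, some tuple has $I_i\subseteq S_i$ for all $i$. Assign each $v\in I_i$ to the pair $(i,Q)$ with $v\in Q$. The clique $Q$ contains at most one vertex of $I_i$, so this is a matching, and its weight equals the optimum. ∎

## 3. By-products

### 3.1. The exponent

The bound stated in [5] for the size of the family is $2^{k-1}n^{4(k-1)}$. The larger exponent above comes only from taking $P$ arbitrarily. In the proof of Lemma 2 one can choose $P$ so that $X\subseteq P$:

* If some component of $G[S]$ contains both a neighbor $a$ of $v$ and a vertex $b\in I$, take $P=\{v,a,b\}$. Then $X=\{v,b\}$.
* Otherwise every choice of $P$ gives $X=\{v\}$, since $P$ is connected and so meets only components of $G[S]$ that contain a neighbor of $v$.

The definition of $\mathcal F$ may therefore be restricted to $X\subseteq P$. This leaves at most $5\binom n3\le n^3$ choices per call, and gives a family of at most $n^{3(k-1)}$ sets.

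### 3.2. All stars

The proof used $P_3=K_{1,2}$ only to bound the number of independent neighbors of a vertex inside $S$. It therefore extends to every star.

**Theorem 3.** *Fix $k,t\ge1$. Given an $n$-vertex $kK_{1,t}$-free graph, one can compute in time $n^{O(kt^2)}$ a family of vertex sets, each inducing a $K_{1,t}$-free graph, such that every independent set lies in one of them.*

*Proof.* In the definitions of cluster set and of $\mathcal F$, replace $P_3$ by $K_{1,t}$, and allow $|X|\le t^2+1$. The set $X\cup C$ induces a $K_{1,t}$-free graph, because the vertices of $X$ are isolated in it.

In the proof of Lemma 2, only the bound on $|X|$ changes. Now $P$ consists of $v$ and $t$ vertices of $S$. For $u\in S$, the set $N[u]\cap S\cap I$ has one element if $u\in I$. Otherwise it has fewer than $t$ elements, since $G[S]$ is $K_{1,t}$-free. Hence $|X|\le t^2+1$.

The recursion again has depth at most $k-1$, and each call has $n^{O(t^2)}$ choices of $(P,X)$. ∎

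For $t=1$ this recovers the classical fact that $kP_2$-free graphs have polynomially many maximal independent sets [1, 4]. For $t=3$ it is the covering result of Brandstädt and Mosca [2], whose proof in the arXiv version distinguishes fourteen configurations. For $t\ge4$, the best earlier bound I know of is the quasi-polynomial one of [6, 10].

### 3.3. The distance problems

The other two algorithmic theorems of [5] concern $kP_3$-free graphs and a fixed distance $d\ge6$. They give polynomial-time algorithms for the following problems.

* Find a maximum-weight set of vertices that are pairwise at distance at least $d$.
* Decide whether there is a list $r$-coloring in which distinct vertices of the same color are at distance at least $d$.

Their proofs use a second, longer construction. That construction can be avoided. Let $G^{d-1}$ be the graph on $V(G)$ in which distinct vertices are adjacent when their distance in $G$ is less than $d$. The two problems are Max-Weight Independent Set and List $r$-Coloring on $G^{d-1}$. Both results therefore follow from Theorem 1 and the next observation.

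**Proposition 4.** *If $G$ is $kP_3$-free, and $d=4$ or $d\ge6$, then $G^{d-1}$ is $kP_3$-free.*

*Proof.* Suppose that $A_1,\dots,A_k$ are the components of an induced $kP_3$ in $G^{d-1}$. In $G$, these sets are pairwise at distance at least $d$, and the two ends of each $A_j$ are nonadjacent vertices of one component.

If $d\ge6$, take the first three vertices of a shortest path in $G$ between the ends of $A_j$. They induce a $P_3$ whose vertices are all within distance $2$ of $A_j$.

If $d=4$, every path of length at most $3$ between two vertices of $A_j$ lies in $N_G[A_j]$. So $N_G[A_j]$ induces a connected graph that is not complete. It therefore contains an induced $P_3$, whose vertices are all within distance $1$ of $A_j$.

In both cases we obtain $k$ induced copies of $P_3$ in $G$ that are pairwise at distance at least $2$, a contradiction. ∎

The case $d=4$ answers the last question of [5]. The idea behind this case is known: it is the blob-graph argument that Nikabadi and Rzążewski [10] use for even distances in a quasi-polynomial setting.
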